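\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,left=32mm,right=32mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Aop}{\mathscr A}
\newcommand{\Asy}{\mathbb A}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Lone}{\mathrm L^1}
\newcommand{\Crm}{\mathrm C}
\newcommand{\di}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[The structure of $\mathscr A$-free measures via harmonic extension]
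{On the structure of $\mathscr A$-free measures via harmonic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of De Philippis and Rindler states that the polar of the singular
part of an $\mathscr A$-free measure lies in the wave cone of $\mathscr A$. We
give a short, self-contained proof for every linear constant-coefficient
operator, of any order and with no rank condition. The measure and its total
variation are extended harmonically to a half-space. A telescoping identity
bounds a weighted Dirichlet integral over the region where the ratio of the two
extensions stays away from the wave cone, and Green's formula turns this bound
into absolute continuity. The proof uses no blow-up, no covering or
differentiation theorem, and no Calder\'on--Zygmund theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an $\R^m$-valued Radon measure on an open set $\Omega\subset\R^d$.
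It is called \emph{$\Aop$-free} if it solves the linear system
\begin{equation}\label{eq:pde}
  \Aop\mu:=\sum_{|\alpha|\le k}A_\alpha\partial^\alpha\mu=0
  \qquad\text{in }\mathcal D'(\Omega;\R^n),
\end{equation}
where $k\ge1$ and the $A_\alpha$ are constant real $n\times m$ matrices. Such a
system restricts the directions in which $\mu$ can point on sets of Lebesgue
measure zero. The restriction is expressed by the \emph{wave cone} of Murat and
Tartar,
\[
  \Lambda_\Aop:=\bigcup_{|\xi|=1}\ker\Asy(\xi)\subset\R^m,
  \qquad
  \Asy(\xi):=\sum_{|\alpha|=k}A_\alpha\xi^\alpha .
\]
For gradients this is the content of Alberti's rank-one theorem~\cite{Alberti}.
The general statement is due to De Philippis and
Rindler~\cite[Theorem~1.1]{DR}. In it, $|\mu|^s$ is the singular part of the
total variation $|\mu|$ with respect to the Lebesgue measure $\Leb^d$.

\begin{theorem}[De Philippis--Rindler]\label{thm:main}
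Every Radon measure $\mu$ that solves \eqref{eq:pde} satisfies
\[
  \frac{\di\mu}{\di|\mu|}(x)\in\Lambda_\Aop
  \qquad\text{for $|\mu|^s$-a.e.\ $x\in\Omega$.}
\]
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} by elementary
means. Beyond basic measure theory and the standard properties of the Poisson
kernel, we need only Fourier inversion, H\"older's inequality and integration
by parts.

\begin{remark}\label{rem:rhs}
No assumption is made on the rank of $\Asy(\xi)$, and $\mu$ may be only locally
finite. The proof also allows a right-hand side
$\sum_{|\alpha|<k}\partial^\alpha\tau_\alpha$ in \eqref{eq:pde}, where the
$\tau_\alpha$ are Radon measures.
\end{remark}

\begin{remark}
The version with smooth variable coefficients follows from
Remark~\ref{rem:rhs}. Indeed, by the Leibniz rule \eqref{eq:leibniz} below,
$\sum_{|\alpha|=k}\partial^\alpha(A_\alpha\mu)$ is then a sum of derivatives of
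measures of order less than $k$. Applying the theorem to the measure
$(\mu,(A_\alpha\mu)_{|\alpha|=k})$, we find for $|\mu|^s$-a.e.\ $x$ a unit
vector $\xi$ with
$\sum_{|\alpha|=k}\xi^\alpha A_\alpha(x)\frac{\di\mu}{\di|\mu|}(x)=0$.
\end{remark}

\subsection{Earlier proofs and related work}

The argument in~\cite{DR} blows up $\mu$ at a singular point and upgrades the
weak* convergence of the rescalings to convergence in total variation. It
relies on tangent measures, the H\"ormander--Mihlin theorem with its weak
$(1,1)$ endpoint, compactness of Bessel potentials and, for higher order,
pseudo-differential calculus. Arroyo-Rabasa and Aussedat~\cite[Section~4]{AA}
recently found a simple proof for homogeneous operators of constant rank. It
also starts from a blow-up, and then uses the Fonseca--M\"uller projection and
an $\Aop$-quasiconvex integrand built from a weak $(1,1)$ estimate. For
gradients there is a short geometric proof by Massaccesi and
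Vittone~\cite{MV}.

Closest to the present note is the heat-flow method for \emph{first-order}
operators. It was introduced by Gennaioli and Rindler~\cite{GR}, who obtained
with it a quantitative strengthening of Theorem~\ref{thm:main} in that setting,
and it was developed by De Philippis, Gennaioli, Pigati and
Rindler~\cite[Section~3]{DGPR}. There one smooths a vector measure and a
positive weight simultaneously, bounds the energy of their quotient, and uses
the equation to control the Fisher information of the weight. Steps~1 and~2 of
our proof follow the same plan. The heat-flow argument is tied to order one, as
is pointed out in~\cite{AA}.

There is also a discrete precedent. Building on Janson~\cite{Janson}, Ayoush,
Stolyarov and Wojciechowski~\cite{ASW1,ASW2} proved a martingale analogue of
Theorem~\ref{thm:main}, in which the growth of a convex functional from one
scale to the next pays for changes of direction. Stolyarov~\cite{Stolyarov}
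used heat extensions to estimate the dimension of measures under Fourier
constraints. Green's formula with the weight $t$ is the classical device of
Littlewood--Paley theory~\cite[Chapter~IV]{Stein}, and the idea of absorbing
unwanted terms into additional components of the measure is taken
from~\cite[Remark~1.3]{DR}. To our knowledge, the new points here are the
two-scale inequality \eqref{eq:key}, which holds for every order, and the
direct passage from it to absolute continuity.

\subsection{Rank-one theorems}

We recall three standard consequences, which thereby also receive elementary
proofs. The first is from~\cite{Alberti} and the other two are from~\cite{DR}.
We write $a\odot b:=(a\otimes b+b\otimes a)/2$.

\begin{corollary}\label{cor}
At $|\mu|^s$-almost every point, the matrix $\frac{\di\mu}{\di|\mu|}$
\begin{itemize}
\item[(i)] has the form $a\otimes b$ if $\mu=Df$ with
  $f\in\mathrm{BV}(\Omega;\R^\ell)$;
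\item[(ii)] has the form $a\odot b$ if $\mu=(Df+Df^T)/2$ with
  $f\in\mathrm{BD}(\Omega)$;
\item[(iii)] has rank at most $d-1$ if $\mu$ is an $\R^{d\times d}$-valued
  measure whose row-wise divergence is a measure.
\end{itemize}
\end{corollary}

\subsection{Sketch of the proof}

Let $u$ and $\rho$ be the harmonic extensions of $\mu$ and $|\mu|$ to the upper
half-space. The quotient $u/\rho$ is an average of the polar at scale $t$. The
quantity $\int|u|^2/\rho\dd x$ is bounded, and its increase from height $2t$ to
height $t$ is the integrated local variance of $u/\rho$. These variances are
therefore summable over the scales, for any measure whatsoever.

Now freeze the value $p$ of $u/\rho$ at one point and suppose that
$p\notin\Lambda_\Aop$. The equation then determines $\rho$ from $u-p\rho$. For
first-order operators, $\nabla_x\rho$ is bounded pointwise by
$\nabla_x(u-p\rho)$. For higher order, the gradient is recovered by convolution
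with a kernel that in general decays only like $|x|^{-d-1}$. A Gaussian cannot
dominate such a tail, but the Poisson kernel has exactly this decay. So the
local variance controls the gradients of $u$ and $\rho$ wherever $u/\rho$ stays
away from $\Lambda_\Aop$. Green's formula, applied to one explicit function of
$u$ and $\rho$, then shows that no mass concentrates in such directions.

\section{Proof of the main theorem}

\subsection{Notation}

We put $\Aop^k:=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$,
$\|\mu\|:=|\mu|(\R^d)$ and $a_+:=\max\{a,0\}$. The cone $\Lambda_\Aop$ is
closed because the unit sphere is compact. On the half-space
$H:=\R^d\times(0,\infty)$, the symbols $\nabla$ and $\Delta$ refer to all $d+1$
variables $(x,t)$, and $f_t$ means $f(\cdot,t)$. The Fourier transform is
$\widehat f(\xi):=\int f(x)\ee^{-2\pi\ii x\cdot\xi}\dd x$. The Poisson kernel
and its transform are
\[
  P_t(x)=\frac{c_d\,t}{(t^2+|x|^2)^{(d+1)/2}},
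  \qquad
  \widehat{P_t}(\xi)=\ee^{-2\pi t|\xi|}.
\]
Thus $\int P_t\dd x=1$ and $P_s*P_t=P_{s+t}$. For a finite measure $\nu$, the
function $(P_t*\nu)(x)$ is harmonic in $H$, and $P_t*\nu\to\nu$ weakly* as
$t\downarrow0$; see~\cite[Chapter~III, \S2]{Stein}.

\subsection{Homogeneous operators}\label{sec:hom}

We begin with the case
\begin{equation}\label{eq:hom}
  \Aop=\Aop^k,\qquad \Omega=\R^d,\qquad 0<\|\mu\|<\infty .
\end{equation}
Here the equation says that $\Asy(\xi)\widehat\mu(\xi)=0$ for all $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main} under \eqref{eq:hom}]
Fix a unit vector $v\notin\Lambda_\Aop$. Choose $\gamma\in(0,1)$ so close to
$1$ that the compact cap
\[
  K:=\{p\in\R^m : |p|\le1,\ v\cdot p\ge\gamma\}
\]
does not meet $\Lambda_\Aop$. It suffices to show that
\begin{equation}\label{eq:goal}
  v\cdot\frac{\di\mu}{\di|\mu|}\le\gamma
  \qquad\text{$|\mu|^s$-almost everywhere,}
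\end{equation}
because countably many of the relatively open sets
$\{p\in\Sph^{m-1}:v\cdot p>\gamma\}$ obtained in this way cover
$\Sph^{m-1}\setminus\Lambda_\Aop$. Below, $C$ depends only on $\Aop$ and $K$.

Define harmonic functions on $H$ by
\[
  u_t:=P_t*\mu,\qquad \rho_t:=P_t*|\mu|,\qquad U:=(u,\rho),\qquad
  h:=v\cdot u-\gamma\rho .
\]
Then $\rho>0$, $|u|\le\rho$, $h\le\rho$ and $\int\rho_t\dd x=\|\mu\|$.
Moreover, $u/\rho\in K$ wherever $h>0$.

\medskip
\emph{Step 1: The variances are summable.}
Let $q:=|u|^2/\rho$ and
\[
  V(x,t):=(P_t*q_t)(x)-q_{2t}(x).
\]
For a fixed point $(x,t)\in H$, set
\begin{equation}\label{eq:freeze}
  p:=\frac{u(x,2t)}{\rho(x,2t)}\in\R^m,
  \qquad
  w:=u_t-p\rho_t\in\Lone(\R^d;\R^m).
\end{equation}
Convolving the identity $|w|^2/\rho_t=q_t-2p\cdot u_t+|p|^2\rho_t$ with $P_t$
and evaluating at $x$, we find $V(x,t)=\bigl(P_t*(|w|^2/\rho_t)\bigr)(x)$. In
particular $V\ge0$, and by the Cauchy--Schwarz inequality
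\begin{equation}\label{eq:cs}
  (P_t*|w|)(x)^2\le\rho(x,2t)\,V(x,t).
\end{equation}
The function $Q(t):=\int q_t\dd x$ takes values in $[0,\|\mu\|]$, and
$\int V_t\dd x=Q(t)-Q(2t)$. For $0<a<b$ the integral in $t$ telescopes:
\[
  \int_a^b\bigl(Q(t)-Q(2t)\bigr)\frac{\di t}{t}
  =\int_a^{2a}Q(t)\frac{\di t}{t}-\int_b^{2b}Q(t)\frac{\di t}{t}
  \le\|\mu\|\log2 .
\]
Hence
\begin{equation}\label{eq:sum}
  \int_H\frac{V}{t}\dd x\dd t\le\|\mu\|\log2 .
\end{equation}

\medskip
\emph{Step 2: Away from the wave cone, the variance controls the gradient.}
Suppose that $h(x,2t)>0$, and let $p$ and $w$ be as in \eqref{eq:freeze}. Then
$p\in K$, so $\Asy(\xi)p\ne0$ for $\xi\ne0$. The equation gives
$0=\Asy(\xi)\widehat{u_t}=\Asy(\xi)\widehat w+\Asy(\xi)p\,\widehat{\rho_t}$,
and therefore
\[
  \widehat{\rho_t}
  =-\frac{(\Asy(\xi)p)^T\Asy(\xi)}{|\Asy(\xi)p|^2}\,\widehat w,
  \qquad
  \widehat{u_t}=\widehat w+p\,\widehat{\rho_t}.
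\]
Thus $\widehat{U_t}=M_p\widehat w$, where the matrix $M_p(\xi)$ is
$0$-homogeneous in $\xi$ and smooth in
$(\xi,p)\in(\R^d\setminus\{0\})\times(\R^m\setminus\Lambda_\Aop)$. In
particular, each of its $\xi$-derivatives is bounded on $\Sph^{d-1}\times K$.
Since $U_{t+s}=P_s*U_t$, we have
\[
  U(y,t+s)=\int M_p(\xi)\,\widehat w(\xi)\,
  \ee^{-2\pi s|\xi|+2\pi\ii y\cdot\xi}\dd\xi
  \qquad\text{for all }(y,s)\in H.
\]
Differentiating in $y_j$ or in $s$ replaces $M_p$ by one of the $1$-homogeneous
symbols $2\pi\ii\xi_jM_p$ and $-2\pi|\xi|M_p$. At $(y,s)=(x,t)$, each
derivative is therefore the convolution of $w$ with a kernel which, by
Lemma~\ref{lem:kernel} below, is bounded by $Ct^{-1}P_t$. So
$t|\nabla U(x,2t)|\le C(P_t*|w|)(x)$, and \eqref{eq:cs} yields
\begin{equation}\label{eq:key}
  t^2\,\frac{|\nabla U(x,2t)|^2}{\rho(x,2t)}\le C\,V(x,t)
  \qquad\text{whenever }h(x,2t)>0 .
\end{equation}
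Divide by $t$ and integrate. By \eqref{eq:sum}, the quantity
\[
  \omega(\lambda):=\int_{\{h>\lambda\}}t\,\frac{|\nabla U|^2}{\rho}\dd x\dd t
\]
satisfies $\omega(0)\le C\|\mu\|$. By dominated convergence,
$\omega(\lambda)\to0$ as $\lambda\to\infty$.

\medskip
\emph{Step 3: Green's formula.}
For $\lambda>0$ consider
\[
  F:=\frac{(h-\lambda)_+^3}{\rho^2}\in\Crm^2(H).
\]
Since $h$ and $\rho$ are harmonic and $(h-\lambda)_+\le\rho$,
\[
  \Delta F
  =\frac{6(h-\lambda)_+}{\rho^2}
   \Bigl|\nabla h-\frac{h-\lambda}{\rho}\nabla\rho\Bigr|^2
  \le C\,\mathbf 1_{\{h>\lambda\}}\frac{|\nabla U|^2}{\rho}.
\]
Fix $s>0$. By dominated convergence, $\rho(x,t)\to0$ as $|(x,t)|\to\infty$ with
$t\ge s$. As $h\le\rho$, the restriction of $F$ to $\{t\ge s\}$ has compact
support. Integrating by parts, we get
\[
  \int F_s\dd x=\int_s^\infty\!\!\int(t-s)\,\Delta F\dd x\dd t
  \le C\omega(\lambda).
\]
Now $(h-\lambda)_+=F^{1/3}\rho^{2/3}$, so H\"older's inequality gives
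\begin{equation}\label{eq:ui}
  \int(h_s-\lambda)_+\dd x
  \le\bigl(C\omega(\lambda)\|\mu\|^2\bigr)^{1/3}=:\varepsilon(\lambda)
  \qquad\text{for all }s>0 .
\end{equation}

\medskip
\emph{Step 4: Conclusion.}
We have $h_s=P_s*\sigma$ for the signed measure
$\sigma:=v\cdot\mu-\gamma|\mu|$. If $\varphi\in\Crm_c(\R^d)$ and
$0\le\varphi\le1$, then \eqref{eq:ui} implies
\[
  \int\varphi\dd\sigma=\lim_{s\downarrow0}\int\varphi\,h_s\dd x
  \le\lambda\int\varphi\dd x+\varepsilon(\lambda).
\]
Let $N$ be compact with $\Leb^d(N)=0$, and take
$\varphi=(1-j\dist(\cdot,N))_+$. Letting first $j\to\infty$ and then
$\lambda\to\infty$, we obtain $\sigma(N)\le0$. By inner regularity this holds
for every Lebesgue-null Borel set. Thus
$\sigma^s=(v\cdot\frac{\di\mu}{\di|\mu|}-\gamma)|\mu|^s\le0$, which
is~\eqref{eq:goal}.
\end{proof}

\subsection{General operators}

The cut-off errors and the lower-order terms can be traded for extra components
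in $\Lone$, which do not affect the singular part.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi\in\Crm_c^\infty(\Omega)$ with $\chi\ge0$. Multiply \eqref{eq:pde} by
$\chi$ and use the Leibniz rule in the form
\begin{equation}\label{eq:leibniz}
  \chi\,\partial^\alpha\mu
  =\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}\,
   \partial^\beta\bigl((\partial^{\alpha-\beta}\chi)\mu\bigr).
\end{equation}
This gives $\Aop^k(\chi\mu)=\sum_{|\alpha|<k}\partial^\alpha\sigma_\alpha$ on
$\R^d$, with finite measures $\sigma_\alpha$. The same is true if
\eqref{eq:pde} has a right-hand side as in Remark~\ref{rem:rhs}. By
Lemma~\ref{lem:lower} below,
$\Aop^k(\chi\mu)=\sum_{|\beta|=k}\partial^\beta f_\beta$ with
$f_\beta\in\Lone(\R^d;\R^n)$. In other words, the finite measure
$\tilde\mu:=(\chi\mu,(f_\beta\Leb^d)_\beta)$ is annihilated by the homogeneous
operator
\[
  \tilde\Aop\bigl(z,(z_\beta)_\beta\bigr)
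  :=\Aop^kz-\sum_{|\beta|=k}\partial^\beta z_\beta .
\]
The singular part of $\tilde\mu$ is $(\chi\mu^s,0)$. So Section~\ref{sec:hom}
shows that $(\frac{\di\mu}{\di|\mu|},0)\in\Lambda_{\tilde\Aop}$ at
$|\mu|^s$-almost every point of $\{\chi>0\}$. By the definition of the wave
cone, $(z,0)\in\Lambda_{\tilde\Aop}$ if and only if $z\in\Lambda_\Aop$. Since
countably many sets $\{\chi>0\}$ cover $\Omega$, the theorem follows.
\end{proof}

\subsection{Auxiliary results}

It remains to verify two calculus facts, both of a standard kind. Fix
$\eta\in\Crm_c^\infty(\R^d)$ with $\eta=1$ on the unit ball.

\begin{lemma}\label{lem:kernel}
Let $b\in\Crm^\infty(\R^d\setminus\{0\};\mathbb C)$ be positively
$1$-homogeneous, with $|\partial^\beta b|\le B$ on $\Sph^{d-1}$ for
$|\beta|\le2d+2$. Then
\[
  \biggl|\int b(\xi)\,\ee^{-2\pi t|\xi|+2\pi\ii x\cdot\xi}\dd\xi\biggr|
  \le C_dB\,\frac{P_t(x)}{t}
  \qquad\text{for all }(x,t)\in H .
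\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $-d-1$ in $(x,t)$. We may therefore assume
that $t^2+|x|^2=1$, in which case $P_t(x)/t=c_d$. If $t\ge1/2$, the left-hand
side is at most $B\int|\xi|\ee^{-\pi|\xi|}\dd\xi$.

Otherwise $|x|\ge1/2$, and we split $b=\eta b+(1-\eta)b$. The first term
contributes at most $B\int|\eta(\xi)||\xi|\dd\xi$. The second contributes
$\widehat g(-x)$, where $g:=(1-\eta)\,b\,\ee^{-2\pi t|\xi|}$ is a Schwartz
function vanishing on the unit ball. By scaling,
$|\partial^\beta\ee^{-2\pi t|\xi|}|\le C_\beta|\xi|^{-|\beta|}$ uniformly in
$t>0$. Hence $|\Delta_\xi^{d+1}g|\le C_dB|\xi|^{-2d-1}$, and
\[
  (2\pi|x|)^{2d+2}\,|\widehat g(-x)|
  \le\int_{|\xi|\ge1}|\Delta_\xi^{d+1}g|\dd\xi\le C_dB .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\nu$ and $\sigma_\alpha$ be finite measures on $\R^d$ such that
$\Aop^k\nu=\sum_{|\alpha|<k}\partial^\alpha\sigma_\alpha$. Then
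$\Aop^k\nu=\sum_{|\beta|=k}\partial^\beta f_\beta$ for some
$f_\beta\in\Lone(\R^d;\R^n)$.
\end{lemma}

\begin{proof}
The vector field $E(x):=\eta(x)\,x/(|\Sph^{d-1}||x|^d)$ is integrable and
compactly supported, and $\kappa:=\Div E$ equals $\delta_0$ plus a function in
$\Crm_c^\infty(\R^d)$. Hence its $k$-fold convolution power is
$\kappa^{*k}=\delta_0+\psi$ with $\psi\in\Crm_c^\infty(\R^d)$. Convolving the
equation with $\kappa^{*k}$, we get
\[
  \Aop^k\nu=-\Aop^k(\psi*\nu)
  +\sum_{|\alpha|<k}\partial^\alpha(\kappa^{*k}*\sigma_\alpha).
\]
The first term has the required form. In the others, put $j:=k-|\alpha|\ge1$
and write $j$ of the factors $\kappa$ as $\sum_i\partial_iE_i$:
\[
  \kappa^{*k}*\sigma_\alpha
  =\sum_{i_1,\dots,i_j}\partial_{i_1}\cdots\partial_{i_j}
   \bigl(E_{i_1}*\cdots*E_{i_j}*\kappa^{*|\alpha|}*\sigma_\alpha\bigr).
\]
Each expression in parentheses is the convolution of an $\Lone$-function with a
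finite measure, so it belongs to $\Lone$.
\end{proof}

\section{Applications}

As in~\cite{DR}, one only has to name the operator and inspect its wave cone.

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The measure $\mu=Df$ solves $\partial_i\mu_{lj}-\partial_j\mu_{li}=0$ for
all $i,j,l$. A matrix $M$ in the wave cone satisfies
$\xi_iM_{lj}=\xi_jM_{li}$ for some unit vector $\xi$. Multiplying by $\xi_i$
and summing over $i$ gives $M=(M\xi)\otimes\xi$.

(ii) A symmetrized gradient solves
\[
  \sum_{i=1}^d\bigl(\partial_i\partial_l\mu_{ij}+\partial_i\partial_j\mu_{il}
  -\partial_j\partial_l\mu_{ii}-\partial_i^2\mu_{jl}\bigr)=0,
  \qquad j,l=1,\dots,d .
\]
For a symmetric matrix $M$ and $|\xi|=1$, the condition $\Asy(\xi)M=0$ reads
$M=\bigl(2M\xi-(\tr M)\xi\bigr)\odot\xi$.

(iii) For the divergence, $\Asy(\xi)M=M\xi$, so the wave cone consists of the
singular matrices. The right-hand side is admissible by Remark~\ref{rem:rhs}.
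\end{proof}

\end{document}
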